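# Random Root Subgroup Products: Invertibility and Welding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer a question of Dalthorp and Pickrell on the invertibility of infinite compositions of circle diffeomorphisms. The $n$-th factor is a Möbius map conjugated by $z\mapsto z^n$, and the coefficients are independent, with variance asymptotic to $1/(\beta n)$. For $\beta>1$ the limit is almost surely a homeomorphism, whatever the order of the factors. For $\beta<1$ it is a devil's staircase in the natural order, although another order restores invertibility. For the natural order we give a necessary and sufficient condition, which also decides the case $\beta=1$. In this order and for $\beta>1$ we prove that the limit is the conformal welding of a unique Jordan curve, with Hölder continuous Riemann maps. Invertibility is studied through martingales attached to the length of an interval. The welding comes from a bound on a logarithmic energy, valid on a positive proportion of the scales around every point.

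## 1. Introduction

Probability measures on circle homeomorphisms arise in the representation theory of the Virasoro algebra and in the study of random planar curves. Examples are the Brownian measures of Airault, Malliavin and Thalmaier [1], the homeomorphisms built from multiplicative chaos in [3] and [10], and the weldings of Werner's self-avoiding loops [5]. Dalthorp and Pickrell [6] proposed a construction with one factor for each positive root of the Virasoro algebra. It is explicit, but it is not evident that it produces a homeomorphism.

For $n\ge1$ and $w_n$ in the unit disc $\mathbb D$, let
$$\phi_n(z)=z\,\frac{(1+\overline w_nz^{-n})^{1/n}}{(1+w_nz^n)^{1/n}},\qquad z\in\mathbb T=\partial\mathbb D .$$
This is a diffeomorphism of $\mathbb T$, with lift
$$\Phi_n(x)=x-\frac2n\arg(1+w_ne^{inx}).\tag{1.1}$$
An *ordering* is a permutation $k\mapsto k'$ of the positive integers, and the *natural ordering* is $k'=k$. Put
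$$\Sigma_N=\Phi_{N'}\circ\dots\circ\Phi_{1'},\qquad \Sigma=\lim_{N\to\infty}\Sigma_N,\qquad \sigma(e^{ix})=e^{i\Sigma(x)}.\tag{1.2}$$

It is proved in [6] that $\sigma$ is almost surely invertible if $\sum|w_n|^2<\infty$ and the phases are independent and uniform. Cantor-like behaviour is found there for $|w_n|=n^{-1/2}$. Coefficients of this critical size occur under the measure
$$\prod_{n\ge1}\frac{a(n)+1}{\pi}(1-|w_n|^2)^{a(n)}\,d^2w_n,\qquad a(n)>-1,\quad \frac{a(n)}n\to\beta\in(0,\infty),\tag{1.3}$$
for which $\sum|w_n|^2=\infty$ almost surely. Dalthorp and Pickrell ask in [6, §0.5] whether $\sigma$ is then almost surely invertible. We know of no earlier answer for any value of $\beta$.

In brief, we prove the following.

*If $\beta>1$, then $\sigma$ is almost surely a homeomorphism for each ordering. If $\beta<1$, the answer depends on the ordering. In the natural ordering, $\sigma$ is a homeomorphism precisely when*
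$$\sum_{n\ge1}\ \prod_{k\le n}\frac{1-|w_k|^2}{|1+w_k|^2}=\infty,\tag{1.4}$$
*and otherwise it is locally constant almost everywhere. In this ordering and for $\beta>1$, it has a unique conformal welding.*

The precise formulation is Theorem 5.1. The proofs apply to a wide class of deterministic magnitudes as well. For instance, if $|w_n|^2=c/n$ for large $n$, the natural product is invertible exactly when $c\le1$. We also show that Werner's measure is not given by (1.2) and (1.3) in the natural ordering (Corollary 5.2). We do not treat the welding problem for $\beta=1$ or for other orderings.

The threshold has a simple explanation. After $n$ factors a very short interval has typically been contracted by $n^{-1/\beta}$, while all the remaining factors move points by about $1/n$. The interval survives once its length is much larger than $1/n$. A similar transition is known for random decaying potentials [8], and (1.4) resembles the test for a point mass in the theory of Verblunsky coefficients [11].

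For the welding we use a scheme due to Astala, Jones, Kupiainen and Saksman [3]. One finds many good scales around each point of a fine net, deduces Hölder continuity, and obtains uniqueness from the theorem of Jones and Smirnov [7]. We measure the quality of a scale by a logarithmic energy; see [4] and [9] for earlier uses of potential theory in welding. Since each $w_n$ acts on the whole circle, our model has no spatial independence. We obtain independence between scales by centring the factors along the trajectory of a point.

Section 2 is deterministic and contains the welding criterion. Section 3 settles invertibility. Section 4 proves the large deviation estimate needed for the criterion, and Section 5 assembles the results. A moment bound is deferred to the Appendix.

Throughout, $|I|$ is the length of an interval $I$, and $\frac12I$ is the concentric interval of half the length. Constants $C$ may change from line to line and may depend on the sequence of magnitudes $|w_n|$.

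## 2. Welding and regular intervals

### 2.1. Welding and removability

Let $\mathbb D^*=\widehat{\mathbb C}\setminus\overline{\mathbb D}$. A *welding* of a circle homeomorphism $\sigma$ consists of a Jordan curve $\Gamma$ and conformal maps $f_+$ of $\mathbb D$ and $f_-$ of $\mathbb D^*$ onto its two sides, such that
$$f_-\circ\sigma=f_+\quad\text{on }\mathbb T.$$
In [6] this is called a triangular factorization. We normalize by $f_-(z)=z+O(1/z)$, so that $\Gamma\subset\{|z|\le2\}$.

Let $g$ be a lift of $\sigma^{-1}$ and put $F(y)=f_-(e^{iy})$. The welding equation becomes
$$F(y)=f_+(e^{ig(y)}).\tag{2.1}$$
Every smooth diffeomorphism has a welding, and its curve is a quasicircle [2]. Quasicircles are removable for continuous $W^{1,2}$ functions [7]. We also need the following result.

**Theorem 2.1** (Jones and Smirnov [7]). *If the Riemann map onto a simply connected domain $\Omega$ is Hölder continuous, then every homeomorphism of $\widehat{\mathbb C}$ that is conformal off $\partial\Omega$ is a Möbius map.*

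### 2.2. A separation estimate

We call an interval $I$ *$M$-regular* for an increasing function $g$ if
$$\Lambda_g(I):=\frac1{|I|^2}\iint_{I\times I}\log\frac{|g(I)|}{|g(s)-g(t)|}\,ds\,dt\le M.$$
The quantity $\Lambda_g(I)$ is unchanged by affine changes of variable in the source and in the target.

**Lemma 2.2.** *Let $g$ be the lift of a smooth diffeomorphism, with welding (2.1). Let $I$ be $M$-regular, with $|I|\le1$ and $|g(I)|\le\pi$. Put $E=F(\frac12I)$, and let $E'$ be the closure of $\Gamma\setminus F(I)$. Then*
$$\operatorname{dist}(E,E')\ge\kappa\operatorname{diam}E,$$
*where $\kappa>0$ depends only on $M$.*

*Proof.* Let $u$ be the continuous function on $\mathbb R/2\pi\mathbb Z$ that equals $1$ on $\frac12I$, vanishes off $I$, and is linear in between. By Fourier expansion, the harmonic extension of $u\circ g^{-1}$ to $\mathbb D$ has Dirichlet integral
$$\frac1\pi\iint_{I\times I}\log\frac{|g(I)|}{|e^{ig(s)}-e^{ig(t)}|}\,u'(s)u'(t)\,ds\,dt .$$
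Here we could insert the constant $|g(I)|$ because $\int u'=0$. The kernel is nonnegative and $|u'|\le4/|I|$, so the integral is at most $\frac{16}\pi(M+\log\frac\pi2)$. The same computation, with $g$ replaced by the identity and $M$ by $3/2$, bounds the Dirichlet integral of the extension of $u$ to $\mathbb D^*$.

Transplant the two extensions by $f_+$ and $f_-$. They agree on $\Gamma$, and so define a continuous Sobolev function $U$ with
$$U|_E=1,\qquad U|_{E'}=0,\qquad \int|\nabla U|^2\le6(M+3).$$

For $a'\in E'$ the function $\log|(f_-(z)-a')/z|$ is subharmonic in $\mathbb D^*$ and vanishes at infinity. Hence
$$0\le(2\pi-|I|)\log\operatorname{diam}E'+|I|\log4 .$$
It follows that $\operatorname{diam}E'\ge\frac12\ge\frac18\operatorname{diam}E$.

Let $a\in E$ realize the distance $\Delta=\operatorname{dist}(E,E')$. Every circle about $a$ of radius $r\in(\Delta,\operatorname{diam}E/16)$ meets both continua. On almost every such circle $\int|\nabla U|^2ds\ge1/(2\pi r)$. Integration in $r$ gives
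$$\log\frac{\operatorname{diam}E}{16\Delta}\le12\pi(M+3).\qquad\square$$

### 2.3. The welding criterion

Given $A\ge8$, write
$$I_j(y)=[\,y-A2^{-j},\ y+A2^{-j}\,].$$

**Theorem 2.3.** *Let $\sigma$ be a circle homeomorphism and $g$ a lift of $\sigma^{-1}$. Suppose there are $A\ge8$, $M<\infty$ and $\delta>0$ with the following property: for all large $N$ and all $y\in2\pi2^{-N}\mathbb Z$, at least $\delta N$ of the intervals $I_1(y),\dots,I_N(y)$ are $M$-regular for $g$.*

*Then $\sigma$ has a welding with $f_-$ Hölder continuous, and the welding is unique up to a Möbius map.*

*Proof.* Each point is interior to a regular interval, so $\log|g(s)-g(t)|$ is locally integrable on $\mathbb R^2$. Let $g_\varepsilon$ be the convolution of $g$ with a nonnegative smooth mollifier. It is the lift of a smooth diffeomorphism, and it obeys any modulus of continuity of $g$. Jensen's inequality and the continuity of translations in $L^1$ give
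$$\limsup_{\varepsilon\to0}\Lambda_{g_\varepsilon}(I)\le\Lambda_g(I)\tag{2.2}$$
for each interval $I$. Let $f^\varepsilon_\pm$ and $F_\varepsilon$ be the normalized welding maps for $g_\varepsilon$.

*Equicontinuity.* Fix a large $N$ and $y\in2\pi2^{-N}\mathbb Z$. After discarding a bounded number of long intervals, we have indices $j_1<\dots<j_m\le N$, with $m\ge\delta N-C$, such that Lemma 2.2 applies to $g_\varepsilon$ and each $I_{j_i}(y)$ with constant $M+1$. By (2.2) and periodicity this holds for all such $y$ once $\varepsilon<\varepsilon(N)$.

Let $d_i=\operatorname{diam}F_\varepsilon(I_{j_i}(y))$, and let $z_i$ be the image of the right endpoint of $I_{j_i}(y)$. The lemma gives
$$|z_i-z_l|\ge\kappa d_l\qquad(i<l).$$
If $d_{i+k}>d_i/2$, the points $z_i,\dots,z_{i+k}$ are $\kappa d_i/2$-separated in a set of diameter $d_i$, so $k\le C\kappa^{-2}$. Thus $d_i$ is halved within a bounded number of steps. For some $\alpha\in(0,1)$ we obtain
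$$\operatorname{diam}F_\varepsilon(I_N(y))\le C2^{-\alpha N},\qquad\varepsilon<\varepsilon(N).$$
Every interval of length $2^{-N}$ lies in one of these $I_N(y)$. Therefore $F_\varepsilon$ converges uniformly, along a sequence $\varepsilon\to0$, to an $\alpha$-Hölder function $F$.

*The limit.* By the maximum principle, $f_-^\varepsilon-z$ and $f^\varepsilon_+$ converge uniformly on the respective closed discs. The limits $f_\pm$ satisfy (2.1). The map $f_-$ is univalent by its normalization. Hence $F$ is not constant on any interval, and $f_+$ is univalent by Hurwitz's theorem.

Let $y\not\equiv y'$ modulo $2\pi$. The hypothesis provides arbitrarily short regular intervals $I$ with $y\in\frac12I$. Passing to the limit in Lemma 2.2 for one of them, we get
$$|F(y)-F(y')|\ge\kappa\operatorname{diam}F(\tfrac12I)>0 .$$
So $F$ parametrizes a Jordan curve $\Gamma$. By the argument principle, $f_\pm$ map onto its two sides.

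*Uniqueness.* By the Hardy–Littlewood theorem, $f_-$ inherits the Hölder continuity of its boundary values. If $\tilde f_\pm$ is another welding, the maps $\tilde f_\pm\circ f_\pm^{-1}$ glue to a homeomorphism of the sphere that is conformal off $\Gamma$. It is a Möbius map by Theorem 2.1. $\square$

## 3. The random product and its invertibility

In Sections 3 and 4 the magnitudes $r_n=|w_n|<1$ are deterministic, and the phases are independent and uniform. We assume
$$r_n\to0,\qquad\sup_N\sum_{N<n\le2N}r_n^2<\infty,\tag{3.1}$$
and we write
$$v_n=-\log(1-r_n^2),\qquad V_N=\sum_{n\le N}v_n .$$

### 3.1. The action of one factor

By (1.1), $\Phi_n'(x)=P(w_ne^{inx})$, where
$$P(w)=\frac{1-|w|^2}{|1+w|^2}=1+2\operatorname{Re}\sum_{k\ge1}(-w)^k .$$
The inverse of $\Phi_n$ is obtained by replacing $w_n$ with $-w_n$, so it has the same law as $\Phi_n$. We have $\mathbb E\log P(w_n)=-v_n$. For real $s$, Parseval's formula gives
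$$\mathbb E\,P(w_n)^s=(1-r_n^2)^s\sum_{k\ge0}\binom{-s}{k}^2r_n^{2k}.\tag{3.2}$$

For a fixed interval $J$, the ratio $\rho=|\Phi_n(J)|/|J|$ is the average of $\Phi_n'$ over $J$. Thus $C^{-1}\le\rho\le C$, and the Fourier series of $P$ shows that
$$\mathbb E\rho=1,\qquad|\rho-1|\le Cr_n,\qquad\mathbb E(\rho-1)^2\le Cr_n^2\min\{1,(n|J|)^{-2}\}.\tag{3.3}$$

The displacement $\Phi_n(x)-x$ has mean zero and modulus at most $\pi r_n/n$. By (3.1), $\sum_{n>N}r_n^2/n^2\le CN^{-2}$. Consequently, if $S$ is a composition, in any order, of distinct factors with indices greater than $N$, then
$$\mathbb E\big(|S(J)|-|J|\big)^2\le CN^{-2}.\tag{3.4}$$

The almost sure weak convergence of $d\Sigma_N$ is proved in [6]. We need the uniform version.

**Lemma 3.1.** *For each ordering, $\Sigma_N$ almost surely converges uniformly.*

*Proof.* Put $S_{k,N}=\Sigma_N\circ\Sigma_k^{-1}$. For fixed $x$, Doob's inequality gives
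$$\mathbb E\sup_{N>k}|S_{k,N}(x)-x|^2\le C\sum_{l>k}(l')^{-2}\longrightarrow0\qquad(k\to\infty).$$
Apply this on a fine finite grid and use monotonicity. It follows that
$$\sup_{N>k}\|\Sigma_N-\Sigma_k\|_\infty=\sup_{N>k}\|S_{k,N}-\mathrm{id}\|_\infty\to0$$
in probability. Hence the sequence is almost surely uniformly Cauchy. $\square$

For an interval $J$ of length $d$, put $D_k=|\Sigma_k(J)|$ and $\rho_k=D_k/D_{k-1}$. Let $\mathcal F_k$ be generated by the first $k$ factors. Then $D_k$ is a positive martingale with limit $D_\infty=|\Sigma(J)|$. The map $\sigma$ is a homeomorphism if and only if $D_\infty>0$ for all intervals with rational endpoints.

### 3.2. Arbitrary orderings

**Theorem 3.2.** *Suppose that*
$$\liminf_{N\to\infty}\frac{V_N-\log N}{\sqrt{\log N}}<\infty .$$
*Then, for each ordering, $\sigma$ is almost surely a homeomorphism.*

*Proof.* We find $c_0>0$ such that $\mathbb P(D_\infty>0\mid\mathcal F_k)\ge c_0$ for every $k$. Lévy's zero–one law then gives $D_\infty>0$ almost surely. All probabilities below are conditional on $\mathcal F_k$.

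There is $a_0\ge0$ such that $V_N\le\ell+a_0\sqrt\ell$ for arbitrarily large $N$, where $\ell=\log N$. Take such an $N>1/D_k$, and put $s=t/\sqrt\ell$. The constant $t$ is chosen below, and $N$ is so large that $s<1$. Let $\tau$ be the first $l>k$ with $D_l\le1/N$, and consider the mean one martingale
$$Z_m=\prod_{k<l\le m\wedge\tau}\frac{\rho_l^s}{\mathbb E(\rho_l^s\mid\mathcal F_{l-1})}.$$

For $l\le\tau$ and $n=l'$, estimate (3.3) bounds the conditional variance of $\rho_l$ by $Cr_n^2\min\{1,N^2/n^2\}$. These bounds sum to at most $C\ell$. Since $|\rho^s-1|\le Cs|\rho-1|$, we get
$$\mathbb EZ_m^2\le e^{Cs^2\ell}=e^{Ct^2}.\tag{3.5}$$

Next we bound the denominators from below. If $n\le N$, the concavity of $x^s$ and (3.2) give
$$\log\mathbb E(\rho_l^s\mid\mathcal F_{l-1})\ge-sv_n+\log(1+s^2r_n^2)\ge-(s-c_1s^2)v_n$$
for a constant $c_1\in(0,1)$. If $n>N$ and $l\le\tau$, Jensen's inequality and (3.3) give
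$$\log\mathbb E(\rho_l^s\mid\mathcal F_{l-1})\ge s\,\mathbb E(\log\rho_l\mid\mathcal F_{l-1})\ge-Csr_n^2N^2/n^2 .$$
Each index $n$ occurs at most once. On $\{\tau<\infty\}$ we therefore have
$$\log Z_\infty\le-s\log(ND_k)+(s-c_1s^2)V_N+Cs\le a_0t-c_1t^2+s\,(C-\log D_k).$$

Fix $t>0$ with $a_0t-c_1t^2\le-2$, and take $N$ so large that the last term is at most $1$. By (3.5) and the Cauchy–Schwarz inequality,
$$1=\mathbb EZ_\infty\le e^{-1}+\big(e^{Ct^2}\,\mathbb P(\tau=\infty)\big)^{1/2}.$$
This bounds $\mathbb P(\tau=\infty)$ from below, independently of $k$ and $D_k$. $\square$

The hypothesis on $V_N$ can be dropped if we may choose the ordering.

**Proposition 3.3.** *There is an ordering for which $\sigma$ is almost surely a homeomorphism whenever (3.1) holds.*

*Proof.* Let $n_0=0$ and $n_{i+1}=4^{n_i}$. List the blocks $(n_{2j},n_{2j+2}]$ one after another, each in decreasing order.

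We have $\Phi_n'\ge\frac12$ for large $n$. So, when the indices up to $n_{2j}$ have been used, the image of $J$ has length at least $c\,2^{-n_{2j}}$, with $c>0$ independent of $j$. The indices in $(n_{2j+1},n_{2j+2}]$ come next. By (3.4), the probability that they halve the length is $O(1/n_{2j+1})$.

If they do not, and $j$ is large, the length at the end of the block is at least $\frac c2\,2^{-n_{2j+1}}$. All remaining indices exceed $n_{2j+2}$, so (3.4) bounds the probability of a later collapse by $O(1/n_{2j+2})$. Letting $j\to\infty$ gives $\mathbb P(D_\infty=0)=0$. $\square$

### 3.3. The natural ordering

From now until the end of Section 4 the ordering is the natural one. Fix $x\in J$ and put $\Pi_n=\Sigma_n'(x)$. The variables $w_ne^{in\Sigma_{n-1}(x)}$ have the same joint law as the $w_n$. Hence the process $(\Pi_n)$ has the law of the products in (1.4). By Kolmogorov's zero–one law, (1.4) has probability $0$ or $1$.

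The variables $\log P(w_n)+v_n$ are independent and centred, with variance at most $Cr_n^2$. Since $\sum_{n\ge2}r_n^2(\log n)^{-4/3}<\infty$, Kronecker's lemma gives
$$\log\Pi_n=-V_n+o\big((\log n)^{2/3}\big)\quad\text{almost surely.}\tag{3.6}$$

**Lemma 3.4.** *Let $X_n$ be a positive martingale with $X_0$ constant and $X_n\le CX_{n-1}$. Up to null sets, the following events coincide:*
$$\text{(a) }\sum X_n<\infty,\qquad\text{(b) }\sup nX_n<\infty,\qquad\text{(c) }\sum(1+nr_n^2)X_{n-1}<\infty .$$

*Proof.* Clearly (c) implies (a).

The process $nX_n-\sum_{k<n}X_k$ is a martingale. Stopped at the first $n$ with $\sum_{k\le n}X_k>B$, it is bounded below, and so it converges. Letting $B\to\infty$ shows that (a) implies (b).

Finally, put $c_n=\sum_{k\le n}(1+kr_k^2)$, so that $c_n\le Cn$. The process
$$c_nX_n-\sum_{k\le n}(1+kr_k^2)X_{k-1}$$
is a martingale. Stop it when $nX_n$ first exceeds $B$. The first term then stays bounded, so the stopped sum has finite expectation. Thus (b) implies (c). $\square$

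To compare $D_n$ with $d\,\Pi_n$, write $P_n=\Pi_n/\Pi_{n-1}$ and
$$\log\frac{D_n}{d\,\Pi_n}=\sum_{k\le n}\xi_k,\qquad\xi_n=\log\rho_n-\log P_n .$$
As $|\Phi_n''|\le Cnr_n$, we have $|\rho_n-P_n|\le Cnr_nD_{n-1}$. Moreover $\xi_n=(\rho_n-P_n)(1+O(r_n))$, and $\rho_n-P_n$ has conditional mean zero. Therefore
$$|\mathbb E(\xi_n\mid\mathcal F_{n-1})|\le Cnr_n^2D_{n-1},\qquad\mathbb E(\xi_n^2\mid\mathcal F_{n-1})\le Cn^2r_n^2D_{n-1}^2.\tag{3.7}$$
For $N\le\infty$ define
$$W_N=\sup_{n\le N}n\Pi_{n-1}+\sum_{n\le N}nr_n^2\Pi_{n-1}.$$

**Lemma 3.5.** *For $B>0$ and $N\le\infty$,*
$$\mathbb P\big(W_N\le B\text{ and }D_n>2d\,\Pi_n\text{ for some }n\le N\big)\le CdB .$$

*Proof.* Let $\chi_n$ be the indicator of the event that $W_n\le B$ and $D_k\le2d\,\Pi_k$ for all $k<n$. It is $\mathcal F_{n-1}$-measurable. By (3.7), the conditional means of $\chi_n\xi_n$ have absolute sum at most $CdB$. Their conditional second moments have sum at most $C(dB)^2$. Doob's inequality gives
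$$\mathbb E\sup_n\Big|\sum_{k\le n}\chi_k\xi_k\Big|\le CdB .$$
On the event in the statement this supremum exceeds $\log2$. $\square$

**Theorem 3.6.** *If (1.4) holds almost surely, then $\sigma$ is almost surely a homeomorphism. Otherwise $\sigma$ is almost surely locally constant on an open set of full measure.*

*Proof.* Assume (1.4). By (3.4),
$$\mathbb P(D_\infty=0\mid\mathcal F_n)\le C(nD_n)^{-2}.$$
On $\{D_\infty=0\}$ the left side tends to $1$ almost surely, so $\sup nD_n<\infty$ there. By Lemma 3.4, $\sum D_n<\infty$ on this event, and both bounds in (3.7) are summable. Hence $\sum\xi_n$ converges, and $D_n/\Pi_n$ has a positive finite limit. This forces $\sum\Pi_n<\infty$. We conclude that $\mathbb P(D_\infty=0)=0$.

If (1.4) fails, then almost surely $\Pi_n\to0$, and $W_\infty<\infty$ by Lemma 3.4. Take $J$ centred at $x$. Lemma 3.5 gives
$$\mathbb P(D_\infty>0)\le\mathbb P(W_\infty>B)+CdB .$$
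Let $d\to0$ and then $B\to\infty$. We find that $\Sigma$ is almost surely constant near $x$, and Fubini's theorem completes the proof. $\square$

## 4. Probabilistic estimates for regular intervals

### 4.1. The main estimate

In this section we assume, in addition to (3.1), that
$$\limsup_{N\to\infty}\frac{V_N}{\log N}<c<1\tag{4.1}$$
for some constant $c$. By Theorem 3.2 the inverse $g=\Sigma^{-1}$ exists almost surely.

**Theorem 4.1.** *There are $A\ge8$, $M<\infty$ and $\delta,b>0$ such that, for every $y\in\mathbb R$ and $N\ge1$,*
$$\mathbb P\big(\text{fewer than }\delta N\text{ of }I_1(y),\dots,I_N(y)\text{ are }M\text{-regular for }g\big)\le C2^{-(1+b)N}.$$

We first write $g$ near $y$ as a composition of independent maps. We then give conditions on these maps that make $I_j(y)$ regular, and count the scales where the conditions fail.

### 4.2. Independent blocks

Let $\Psi_n=\Phi_n^{-1}$, and define
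$$G_0=\Psi_1,\qquad G_i=\Psi_{2^{i-1}+1}\circ\dots\circ\Psi_{2^i}\quad(i\ge1),\qquad T_j=\Sigma_{2^j}\circ g .$$
Then $g=G_0\circ\dots\circ G_j\circ T_j$. The map $T_j$ is the inverse of the product of the factors with $n>2^j$, and it depends only on these factors. By Lemma 3.1, $T_j\to\mathrm{id}$ uniformly.

Fix $y$, put $y_i=T_i(y)$, and set
$$H_i(t)=2^{i-1}\big(G_i(y_i+2^{-i}t)-G_i(y_i)\big).$$
Conjugation by a translation only rotates the coefficients. Thus the law of $G_i(a+\cdot)-G_i(a)$ does not depend on $a$, and $H_i$ is independent of $(w_n)_{n>2^i}$. These coefficients determine all $H_k$ with $k>i$. Hence *the maps $H_0,H_1,\dots$ are independent*, and their laws do not depend on $y$.

Let $R_i$ be the least nonnegative number such that, for all real $t$,
$$|H_i(t)-t/2|+|\log H_i'(t)|\le R_i+\log(1+|t|),\tag{4.2}$$
$$|\log H_i'(t)-\log H_i'(0)|\le e^{R_i}|t|^{1/2}.\tag{4.3}$$

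**Proposition 4.2.** *For every $\lambda>0$ we have $\sup_i\mathbb Ee^{\lambda R_i}<\infty$.*

The proof is given in the Appendix.

Let $\eta\in(0,1)$ and $K>0$. Choose $A$ so large that
$$2K+2\log(1+2A)+8\le A,\tag{4.4}$$
and let $L\ge4A$. For $0\le m\le j$ put
$$s_{j,m}=\big|H_{j-m+1}\circ\dots\circ H_j([-2A,2A])\big|,$$
with $s_{j,0}=4A$. We call $j$ *good* if both
$$R_i\le K+\eta|i-j|\quad\text{for all }i\ge0,\tag{4.5}$$
$$s_{j,m}\le Le^{-4\eta m}\quad\text{for }0\le m\le j.\tag{4.6}$$

**Proposition 4.3.** *If $j$ is good, then $I_j(y)$ is $M$-regular for $g$, where $M$ depends only on $\eta,K,A,L$.*

*Proof.* In this proof, constants depend only on $\eta,K,A,L$. Up to affine changes of variable, $g$ on $I_j(y)$ is the map $H_0\circ\dots\circ H_j\circ Q$ on $[-A,A]$, where
$$Q(t)=2^j\big(T_j(y+2^{-j}t)-y_j\big).$$

*Fine scales.* For $|t|\le A$ and $m\ge0$ put $t_m=2^j(T_{j+m}(y+2^{-j}t)-y_{j+m})$. Then $t_0=Q(t)$, $t_m\to t$, and
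$$t_{m-1}=2^{1-m}H_{j+m}(2^mt_m).\tag{4.7}$$
If $|t_m|\le2A$, then (4.2) and (4.5) give
$$|t_{m-1}-t_m|\le2^{1-m}\big(K+2m+\log(1+2A)\big).$$
By (4.4) these bounds sum to at most $A$. Descending induction from large $m$ now shows that
$$|t_m|\le2A,\qquad|t_m-t|\le C(m+1)2^{-m}\qquad(m\ge0).$$

For distinct $s,t\in[-A,A]$ we can therefore find $m\le C\log(4A/|s-t|)$ with $|s_m-t_m|\ge|s-t|/2$. By (4.2), (4.5) and (4.7), we also have $|s_{k-1}-t_{k-1}|\ge e^{-Ck}|s_k-t_k|$ for $k\ge1$. Consequently
$$\log\frac{4A}{|Q(s)-Q(t)|}\le C\log^2\frac{4A}{|s-t|}.$$
The right side is integrable, and $Q([-A,A])\subset[-2A,2A]$. Thus $\Lambda_Q([-A,A])\le C$.

*Coarse scales.* Consider $H_0\circ\dots\circ H_j$ on $[-2A,2A]$. Its factor $H_{j-m}$ acts on an interval of length $s_{j,m}$ containing $0$. By (4.3), (4.5) and (4.6), the logarithm of the derivative of the composition has oscillation at most
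$$2\sum_{m=0}^je^{R_{j-m}}s_{j,m}^{1/2}\le2e^KL^{1/2}\sum_{m\ge0}e^{-\eta m}.$$
Composing $Q$ with this map increases $\Lambda$ by at most the same amount. $\square$

### 4.3. Counting bad scales and proof of Theorem 4.1

Fix $p$ with $1<p<\min\{2,1/c\}$, and define $b\in(0,\frac14)$ by
$$p-cp(p-1)=1+4b .$$
Choose $\delta,\eta>0$ with $2p\delta\le b$ and $e^{4\eta p}\le2^b$. The remaining constants will be chosen in the order $K,A,L$.

*Condition (4.5).* The number of $j\in[1,N]$ for which a given index $i$ violates (4.5) is at most
$$X_i=(1+2R_i/\eta)\,\mathbf 1\{R_i>K+\eta(i-N)_+\}.$$
The $X_i$ are independent. With $\lambda=3/\delta$, Proposition 4.2 gives
$$\mathbb Ee^{\lambda X_i}\le1+C(\delta,\eta)\,e^{-K-\eta(i-N)_+}.$$
So we may fix $K$ such that $\mathbb E\exp(\lambda\sum_iX_i)\le e^N$ for all $N\ge1$. Then
$$\mathbb P\big(\text{(4.5) fails for at least }\delta N\text{ indices }j\le N\big)\le e^{-2N}.\tag{4.8}$$
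Now fix $A$ satisfying (4.4).

*Condition (4.6).* Put
$$\gamma_i=\sum_{2^{i-1}<n\le2^i}\log\mathbb EP(w_n)^p\ \ge0 .$$
By (3.2), $\log\mathbb EP(w_n)^p=(p(p-1)+o(1))v_n$. Hence (4.1) gives
$$\exp\sum_{i=1}^N\gamma_i\le C2^{cp(p-1)N}.\tag{4.9}$$

For each $t$ we have $\mathbb EH_i'(t)^p=2^{-p}e^{\gamma_i}$. By Jensen's inequality, $\mathbb E|H_i(J)|^p\le2^{-p}e^{\gamma_i}|J|^p$ for every fixed interval $J$. Independence of the $H_i$ then yields
$$\mathbb E\,s_{j,m}^p\le(4A)^p\prod_{j-m<i\le j}2^{-p}e^{\gamma_i}.$$

Call the integer interval $(j-m,j]$, with $1\le m\le j$, a *bad window* if $s_{j,m}>Le^{-4\eta m}$. This event depends only on the $H_i$ with $i$ in the window. With $\theta=(4A/L)^p$, its probability is at most
$$\theta\prod_{j-m<i\le j}e^{4\eta p}2^{-p}e^{\gamma_i}.\tag{4.10}$$

Every $j$ violating (4.6) is the right endpoint of a bad window. Select one for the largest such $j\le N$, then one for the largest such $j$ to the left of that window, and continue. This produces disjoint bad windows in $[1,N]$ which cover all the violating indices.

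If there are at least $(1-2\delta)N$ violating indices, the windows have total length at least $(1-2\delta)N$. For a given family of $k$ disjoint windows with this property, independence, (4.9) and (4.10) bound the probability that all are bad by
$$C\theta^ke^{4\eta pN}\,2^{-p(1-2\delta)N}\,2^{cp(p-1)N}\le C\theta^k2^{-(1+2b)N}.$$
There are at most $\binom Nk^2$ such families, and
$$\sum_k\binom Nk^2\theta^k\le(1+\sqrt\theta)^{2N}.$$
Choose $L$ so large that $(1+\sqrt\theta)^2\le2^b$. We obtain
$$\mathbb P\big(\text{(4.6) fails for at least }(1-2\delta)N\text{ indices }j\le N\big)\le C2^{-(1+b)N}.\tag{4.11}$$

Outside the events in (4.8) and (4.11), at least $\delta N$ indices are good. Proposition 4.3 now gives Theorem 4.1. $\square$

## 5. Completion of the proof

We return to random magnitudes.

**Theorem 5.1.** *Let $(w_n)$ have the law (1.3), and let $\sigma$ be given by (1.2).*

1. *If $\beta>1$, or if $a(n)=n+O(1)$, then for each ordering $\sigma$ is almost surely a homeomorphism.*
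2. *In the natural ordering, $\sigma$ is almost surely a homeomorphism if (1.4) has probability one. Otherwise it is almost surely locally constant on an open set of full measure. The second case occurs whenever $\beta<1$, and also for some sequences $a(n)$ with $\beta=1$.*
3. *There is an ordering, independent of $(a(n))$, for which $\sigma$ is almost surely a homeomorphism.*
4. *In the natural ordering and for $\beta>1$, almost surely $\sigma$ has a conformal welding. It is unique up to a Möbius map, and both conformal maps are Hölder continuous.*

*Proof.* Under (1.3) the phases are uniform and independent of the magnitudes. The $v_n$ are independent exponential variables with means $1/(a(n)+1)$. Their variances are summable, so $\sum(v_n-\mathbb Ev_n)$ converges almost surely. Thus, almost surely, (3.1) holds and
$$V_N=\sum_{n\le N}\frac1{a(n)+1}+O(1)=\big(\beta^{-1}+o(1)\big)\log N.\tag{5.1}$$
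We condition on the magnitudes.

Part 1 follows from Theorem 3.2, and part 3 from Proposition 3.3.

The event (1.4) is a tail event of $(w_n)$, so the dichotomy in part 2 follows from Theorem 3.6. By (3.6) we have $\Pi_n=n^{-1/\beta+o(1)}$, which is summable if $\beta<1$. For an example with $\beta=1$, take
$$a(n)+1=\frac n{1+(\log n)^{-1/4}},\qquad n\ge2 .$$
Then $V_N=\log N+\frac43(\log N)^{3/4}+O(1)$, and (3.6) again gives $\sum\Pi_n<\infty$.

Now let $\beta>1$, so that (4.1) holds. The set $2\pi2^{-N}\mathbb Z$ has $2^N$ points modulo $2\pi$. Theorem 4.1 and the Borel–Cantelli lemma therefore show that $g$ almost surely satisfies the hypothesis of Theorem 2.3. This gives existence, uniqueness, and the Hölder continuity of $f_-$.

Since $f_+=f_-\circ\sigma$ on $\mathbb T$, it remains to show that $\sigma$ is Hölder continuous. We have $\mathbb EP(w_n)^2=(1+r_n^2)/(1-r_n^2)\le e^{2v_n}$. For an interval of length $d\le1$, Jensen's inequality and (3.4) give
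$$\mathbb ED_\infty^2\le d^2e^{2V_N}+CN^{-2}\le C\big(d^2N^{2c}+N^{-2}\big).$$
Taking $N=\lceil d^{-1/(1+c)}\rceil$, we get $\mathbb ED_\infty^2\le Cd^{2/(1+c)}$. The exponent exceeds $1$, so Kolmogorov's continuity criterion applies. $\square$

We end with the comparison to Werner's measure, which is discussed in [6, §0.5]. The probability law that Werner's measure induces on welding homeomorphisms is invariant under $h\mapsto h^{-1}$ [5]. The next statement therefore applies to it.

**Corollary 5.2.** *Let $\sigma$ be as in Theorem 5.1, in the natural ordering, possibly followed by a random rotation. No inversion invariant probability measure on circle homeomorphisms is absolutely continuous with respect to the law of $\sigma$.*

*Proof.* We may assume that $\sigma$ is almost surely invertible. Then $q=1/\beta\in(0,1]$. Choose $\gamma'>\gamma>1+q$ with $\gamma'(1-q)<1$. For a circle homeomorphism $h$, let $e_d(h)$ be the proportion of arcs of length $d$ whose image has length at most $d^\gamma$. Rotations do not affect $e_d$. We show that
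$$e_d(\sigma)\to1,\qquad e_d(\sigma^{-1})\to0\qquad\text{in probability as }d\to0.\tag{5.2}$$
Both limits persist under an absolutely continuous measure, and together they exclude inversion invariance.

Condition on the magnitudes and fix an interval of length $d$. First let $N=\lceil d^{-\gamma'}\rceil$. By (3.6), $W_N\le N^{1-q+o(1)}$ almost surely. Apply Lemma 3.5 with $B=d^{-1+\varepsilon}$ for a small $\varepsilon>0$. With probability tending to one,
$$D_N\le2d\,\Pi_N\le CdW_N/N\le C/N .$$
On this event the martingale property gives $\mathbb P(D_\infty>d^\gamma\mid\mathcal F_N)\le Cd^{\gamma'-\gamma}$. This proves the first limit in (5.2).

In the inverse map the factors act in decreasing order. Let $N=\lceil d^{-1}\log(1/d)\rceil$. By (3.4), the factors with $n>N$ leave a length of at least $d/2$, with probability tending to one. For the remaining factors, Jensen's inequality shows that the conditional means of $\log\rho$ have sum at least $-V_N$. The conditional variances have sum $O(\log N)$. So the final length is at least $d^{1+q+o(1)}$ with probability tending to one, which proves the second limit. $\square$

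## 6. Appendix: Moments of one block

*Proof of Proposition 4.2.* By translation invariance we may take $y_i=0$. We first show that, for each $q\ge2$, the variables
$$e^{|H_i(t)-t/2|},\qquad H_i'(t)^{\pm1},\qquad H_i''(t)/H_i'(t)\tag{6.1}$$
are bounded in $L^q$, uniformly in $i$ and $t$. Put $x=2^{-i}t$. For $n$ in the $i$-th block let $g_n=\Psi_n\circ\dots\circ\Psi_{2^i}$, and let $g_{2^i+1}=\mathrm{id}$.

As $n$ decreases, $2^i(g_n(x)-x)$ is a martingale with increments bounded by $Cr_n$. Azuma's inequality and (3.1), applied at $x$ and at $0$, bound the first variable in (6.1).

The variable $2H_i'(t)$ has the law of the product of the $P(w_n)$ over the block. So (3.1) and (3.2) bound the second.

For the third, the chain rule gives
$$\frac{H_i''(t)}{H_i'(t)}=2^{-i}\sum_n(\log\Psi_n')'(g_{n+1}(x))\,g_{n+1}'(x).$$
The function $(\log\Psi_n')'$ has mean zero at each point and modulus at most $Cnr_n$. The summands are thus martingale differences. By the inequalities of Burkholder and Minkowski, the $L^q$ norm is at most
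$$C(q)\Big(\sum_nr_n^2\,\|g_{n+1}'(x)\|_q^2\Big)^{1/2}\le C(q).$$

We now pass to suprema. On $[k,k+1]$, monotonicity bounds $|H_i(t)-t/2|$ by its larger endpoint value plus $\frac12$. Also
$$\sup_{[k,k+1]}(H_i')^{\pm1}\le H_i'(k)^{\pm1}+\int_k^{k+1}(H_i')^{\pm1}\,|H_i''/H_i'|\,dt .$$
By Hölder's inequality, the supremum of $\exp(|H_i(t)-t/2|+|\log H_i'(t)|)$ over $[k,k+1]$ is therefore bounded in every $L^q$, uniformly in $i$ and $k$. Since $\sum_k(1+|k|)^{-q}<\infty$, the variable
$$Y=\sup_{t\in\mathbb R}\frac{\exp\big(|H_i(t)-t/2|+|\log H_i'(t)|\big)}{1+|t|}\ \ge1$$
is bounded in every $L^q$, uniformly in $i$. The same holds for $Y'=\|H_i''/H_i'\|_{L^2[-1,1]}$.

Inequality (4.2) holds with $\log Y$ in place of $R_i$. The left side of (4.3) is at most $Y'|t|^{1/2}$ for $|t|\le1$, and at most $(1+2\log Y)|t|^{1/2}$ for $|t|\ge1$. Hence $e^{R_i}\le2Y+Y'$, and the proposition follows. $\square$
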